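# Degree-fault-tolerant metric spanners: logarithmic stretch loss and a nearly matching lower bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Biniaz, De Carufel, Maheshwari and Smid showed that a $t$-spanner with $m$ edges for an $n$-point metric space can be made resilient to every set of edge faults of maximum degree $f$, using $(4f-1)m$ edges and stretch $(8f+2)t$. With the same edge bound, we reduce the stretch to $12\lceil\log_2 2f\rceil t$. More generally, $O(fm+f^{1+1/k}n)$ edges suffice for stretch $O(kt)$.

We also prove an unconditional lower bound that applies to all constructions. It shows that the stretch $O(kt)$ is optimal for every $t$ and every $k\le \log f/\log\log f$, and that $O(fm)$ edges force stretch $\Omega(t\log f/\log\log f)$. Finally, we give a new size bound for arbitrary metrics, and we reduce the size of fault-tolerant $(1+\varepsilon)$-spanners for doubling metrics in this model from $O(f^2n)$ to the optimal $O(fn)$.

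## 1. Introduction

Let $(S,|\cdot|)$ be a metric space with $n$ points, and let $K_S$ be the complete graph on $S$. Every edge $pq$ has weight $|pq|$, and $\delta_X$ denotes shortest-path distance in a graph $X$. A graph $G'$ on $S$ is a *$t$-spanner* if $\delta_{G'}(p,q)\le t|pq|$ for all $p,q$. Logarithms are to base 2 unless a base is shown.

Let $f\ge1$ be an integer. A graph $G=(S,E)$ is an *$f$-faulty-degree $s$-spanner*, or *$f$-FD $s$-spanner*, if for every $F\subseteq E$ of maximum degree at most $f$,
$$\delta_{G\setminus F}(p,q)\le s\cdot\delta_{K_S\setminus F}(p,q)\qquad\text{for all }p,q\in S.$$
As in [3], we assume $n\ge 2f+1$. Every vertex of such a spanner has degree greater than $f$, since otherwise a fault set could isolate it in $G$ but not in $K_S$. Thus $\Omega(fn)$ edges are always necessary.

### Previous results

Bodwin, Haeupler and Parter [4] introduced this fault model for general host graphs. They obtained stretch $2k-1$ with $O_k(f^{1-1/k}n^{1+1/k})$ edges. Bodwin and Lopez [5] recently proved an unconditional lower bound of $\Omega(f^{1-1/k}n^{1+1/k})$ in that setting.

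For metric spaces, the best results we know of are due to Biniaz, De Carufel, Maheshwari and Smid [3].

* A $t$-spanner with $m$ edges can be converted into an $f$-FD $(8f+2)t$-spanner with at most $(4f-1)m$ edges. For $f=1$ the stretch is $3t$. They also give an example on which their construction has stretch $\Omega(ft)$.
* Metrics of bounded doubling dimension have $f$-FD $(1+\varepsilon)$-spanners with $O(f^2n)$ edges. In Euclidean spaces of constant dimension, $O(fn)$ edges suffice.

### New results

**Theorem 1.** Let $G'$ be a $t$-spanner for $S$ with $m$ edges, and let $\lambda\ge2$ be real. One can construct in polynomial time an $f$-FD spanner for $S$ with
$$\text{stretch } 12\lceil\log_\lambda 2f\rceil\, t\qquad\text{and at most}\qquad (4f-1)\bigl(m+(\lambda/2-1)n\bigr)\ \text{edges}.$$

Some special cases follow. Here $k$ is an integer with $1\le k\le\log 2f$.

| | Edges | Stretch |
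|---|---|---|
| Biniaz et al. [3] | $(4f-1)m$ | $(8f+2)t$ |
| $\lambda=2$ | $(4f-1)m$ | $12\lceil\log 2f\rceil t$ |
| $\lambda=(2f)^{1/k}$ | $O(fm+f^{1+1/k}n)$ | $12kt$ |
| $\lambda=2+m/n$ | $O(fm)$ | $12\lceil\log_{2+m/n}2f\rceil t$ |

The second row improves the first for every $f\ge6$, and its dependence on $f$ is exponentially smaller.

The lower-bound example in [3] concerns one particular construction. The next theorem applies to all constructions.

**Theorem 2.** There is an absolute constant $c_0>0$ with the following property. For every integer $f\ge1$ and all reals $t\ge1$ and $\lambda\ge2$, there are arbitrarily large $n$-point metric spaces that have a $t$-spanner with $3n/2$ edges, and in which every $f$-FD $s$-spanner with at most $\lambda fn$ edges satisfies
$$s\ \ge\ c_0\,t\left(1+\frac{\log f}{\log(\lambda\log 2f)}\right).$$

For $m\le\lambda n$, Theorem 1 uses at most $6\lambda fn$ edges. Applying Theorem 2 with $6\lambda$ gives the following worst-case conclusions.

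* The stretch in Theorem 1 is optimal up to a constant factor whenever $\lambda\ge(\log 2f)^{\eta}$ for a fixed $\eta>0$. This includes the third row of the table for all $k\le\log f/\log\log f$.
* With $O(fm)$ edges, the best achievable stretch lies between $\Omega(t\log f/\log\log f)$ and $O(t\log f)$. We do not close this $\log\log f$ gap.
* No conversion achieves stretch $O(t)$ with $f^{1+o(1)}m$ edges.

We add two shorter results.

**Theorem 3.** For every integer $k\ge1$, every $n$-point metric space has an $f$-FD $(14k+1)$-spanner with $O\bigl(fn+n(n/f)^{1/k}\bigr)$ edges.

In particular, when $f=n^{\alpha}$ for a fixed $\alpha\in(0,1)$, every metric admits constant stretch with the optimal $O(fn)$ edges. By [5], this is impossible for general host graphs.

**Theorem 4.** For $0<\varepsilon\le1$, every $n$-point metric space of doubling dimension at most $d$, where $d\ge1$, has an $f$-FD $(1+\varepsilon)$-spanner with $(2/\varepsilon)^{O(d)}fn$ edges.

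### Ideas used from earlier work

The two-hop detours of Lemma 5 come from [3]. Theorem 1 uses ball growing in the style of Awerbuch [2] and Peleg and Schäffer [9]. We run it inside neighbourhoods of only $2f$ points, so that the loss depends on $f$ rather than on $n$.

Theorem 2 builds on path counting in graphs of high girth, which Neiman and Shabat [8] used for hopset lower bounds. Theorem 4 uses several disjoint nets at each scale, an idea that Chan, Li and Ning [6] used for vertex faults.

## 2. Preliminaries

When a graph $G$ and a fault set $F$ of maximum degree at most $f$ are understood, write $D=\delta_{G\setminus F}$.

To prove stretch $s$, it suffices to show that $D(p,q)\le s|pq|$ for every pair $pq\notin F$. We can then sum this bound along a shortest path of $K_S\setminus F$.

**Lemma 5** (cf. [3]). Suppose $ab$ is an edge of $G$, and $Z\subseteq S\setminus\{a,b\}$ is a set of at least $2f-1$ common neighbours of $a$ and $b$ in $G$. Then
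$$D(a,b)\le\max_{z\in Z}\,(|az|+|zb|).$$

*Proof.* If $ab\notin F$, use the triangle inequality. Otherwise, at most $2f-2$ other edges of $F$ are incident to $a$ or $b$. Hence some path $a,z,b$ with $z\in Z$ avoids $F$. ∎

For $x\in S$, let $A_x$ consist of $x$ and the $2f$ other points nearest to $x$, with ties broken arbitrarily. Put
$$r(x)=\max_{z\in A_x}|xz|>0.$$
The open ball $\{y:|xy|<r(x)\}$ is a proper subset of $A_x$, so it has at most $2f$ points.

## 3. Proof of Theorem 1

Put $k=\lceil\log_\lambda 2f\rceil\ge1$.

### 3.1 Construction

Start with $U=S$ and with $G$ having no edges. While $U\neq\emptyset$, perform the following *round*.

1. Choose a *centre* $c\in U$ that maximizes $r(c)$. The function $r$ is always computed in all of $S$.

2. Let $d_U$ be shortest-path distance in the induced weighted graph $G'[U]$. Define
$$B_0=\{c\},\qquad B_j=\{y\in U: d_U(c,y)<j\,r(c)/k\}\quad(1\le j\le k).$$
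Choose $j\in\{0,\dots,k-1\}$ with $|B_{j+1}|\le\lambda|B_j|$. Put $X=B_j$ and $Y=B_{j+1}$.

3. If $|Y|\ge2$, join every $y\in Y$ to every point of $A_c\setminus\{y\}$.

4. Call every edge of $G'$ with one endpoint in $X$ and the other in $Y$ *absorbed*. Since $X\subseteq Y$, this includes the edges inside $X$. Remove $X$ from $U$.

The index in step 2 exists. Indeed, $|cy|\le d_U(c,y)$, so $B_k\subseteq A_c$ and $|B_k|\le2f\le\lambda^k$. If no index worked, we would have $|B_k|>\lambda^k$.

After the last round, process each edge of $G'$ that was never absorbed. Name its endpoints $a,b$ in either order, and choose a set $Z$ of $2f-1$ points of $A_a\setminus\{a,b\}$. Add to $G$ the edge $ab$ and the edges $az,zb$ for all $z\in Z$.

There are at most $n$ rounds, and the construction takes polynomial time.

### 3.2 Number of edges

Each unabsorbed edge of $G'$ contributes at most $4f-1$ edges to $G$.

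Consider a round with $|Y|\ge2$. Since $Y\subseteq A_c$, step 3 adds at most
$$2f|Y|-\binom{|Y|}{2}\le(4f-1)\frac{|Y|}{2}$$
edges. Let $\alpha$ be the number of edges absorbed in this round. We claim that
$$|Y|/2\le\alpha+(\lambda/2-1)|X|.\tag{1}$$

Both $G'[X]$ and $G'[Y]$ are connected, because they are balls about $c$ in $G'[U]$.

* If $Y=X$, then $\alpha\ge|Y|-1\ge|Y|/2$.
* If $Y\ne X$, the absorbed edges include a spanning tree of $X$ and an edge from $X$ to $Y\setminus X$. Thus $\alpha\ge|X|$, and (1) follows from $|Y|\le\lambda|X|$.

An edge is absorbed at most once, because one of its endpoints then leaves $U$. The sets $X$ partition $S$, and rounds with $|Y|=1$ add nothing. Summing (1) and including the unabsorbed edges gives
$$|E(G)|\le(4f-1)\bigl(m+(\lambda/2-1)n\bigr).$$

### 3.3 Stretch

Fix a fault set $F$. For $x\in S$, let $\rho(x)=r(c)$, where $c$ is the centre of the round that removes $x$. By step 1, $r(x)\le\rho(x)$. Moreover, if $x$ is removed no later than $y$, then $\rho(x)\ge\rho(y)$.

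**Lemma 6.**

(a) If distinct points $a,b$ belong to the set $Y$ of a round with centre $c$, then $ab\in E(G)$ and $D(a,b)\le4r(c)$.

(b) If $ab$ is an edge of $G'$ and $\mu=\max\{\rho(a),\rho(b)\}$, then
$$D(a,b)\le\max\{4\mu,\ |ab|+2\mu\}.$$

*Proof.* In (a), both points lie in $A_c$ and are joined to all other points of $A_c$. This set has diameter at most $2r(c)$. Apply Lemma 5 with $Z=A_c\setminus\{a,b\}$.

For (b), first suppose that $ab$ was absorbed in a round with centre $c$. That round removed one of its endpoints, so $r(c)\le\mu$, and (a) applies. Otherwise, with the endpoints named as in the construction, Lemma 5 gives $D(a,b)\le|ab|+2r(a)\le|ab|+2\mu$. ∎

Let $p\ne q$ with $pq\notin F$. Let $P$ be a shortest $p$–$q$ path in $G'$, so that its length satisfies $|P|\le t|pq|$.

We partition the vertices of $P$ into subpaths called *pieces*. While some vertex is unassigned, take a maximal subpath $Q$ of unassigned vertices. Choose a vertex $x$ of $Q$ that was removed from $U$ earliest. Create a piece with *pivot* $x$, consisting of all vertices of $Q$ whose distance from $x$ along $Q$ is less than $\rho(x)/k$.

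At the start of the round that removed $x$, all of $Q$ was in $U$. Thus every vertex $y$ of the new piece satisfies $d_U(x,y)<r(c)/k$ in that round. Since $x\in X=B_j$, it follows that $y\in B_{j+1}=Y$.

Let $I_1,\dots,I_h$ be the pieces in their order along $P$. Let $x_i$ be the pivot of $I_i$, and put $\rho_i=\rho(x_i)$. We have shown:

(∗) The piece $I_i$ lies in the set $Y$ of the round that removed $x_i$, and $\rho(v)\le\rho_i$ for every $v\in I_i$.

If $h=1$, Lemma 6(a) shows that $pq\in E(G)$. Since $pq\notin F$, we get $D(p,q)=|pq|$.

Suppose $h\ge2$. For $i<h$, let $g_i$ be the length of $P$ between $x_i$ and $x_{i+1}$. Then $\sum_{i<h} g_i\le|P|$. We claim that
$$\max\{\rho_i,\rho_{i+1}\}\le k g_i.\tag{2}$$

To see this, consider the moment when the first of $I_i,I_{i+1}$ was created. Both pieces then lay in the same subpath $Q$. Let $x$ be the pivot chosen at that moment, and let $x'$ be the pivot of the other piece. The choice of $x$ gives $\rho(x)\ge\rho(x')$. Since $x'$ was not put into the piece of $x$, we have $g_i\ge\rho(x)/k$. This proves (2).

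Now travel from $p$ to $q$ piece by piece. By (∗) and Lemma 6(a), going from the first to the last vertex of $I_i$ costs at most $4\rho_i$ in $G\setminus F$. By (2), these costs total at most
$$4\sum_{i=1}^h\rho_i\le4k\Bigl(\sum_{i<h}g_i+g_{h-1}\Bigr)\le8k|P|.$$

The edge of $P$ between $I_i$ and $I_{i+1}$ has weight at most $g_i$. By (∗), (2) and Lemma 6(b), the distance between its endpoints in $G\setminus F$ is at most
$$\max\{4kg_i,\ (2k+1)g_i\}=4kg_i.$$
These costs total at most $4k|P|$. Hence $D(p,q)\le12k|P|\le12kt|pq|$. ∎

## 4. Proof of Theorem 2

The metric comes from a cubic graph of large girth. Given a sparse spanner, we choose a long path in the cubic graph and a fault set. Every surviving edge will have weight $\Omega(\log f)$, and will make little progress along the path relative to its weight.

### 4.1 The metric

Define
$$R=1+\lfloor\log(1+f/6)\rfloor,\qquad J=2\lceil\log(200\lambda fR^2)\rceil,\qquad \ell=\lceil\log(50\lambda JR)\rceil.$$
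Then
$$R=\Theta(\log 2f),\qquad \ell=O\bigl(\log(\lambda\log 2f)\bigr).\tag{3}$$
Put $\Delta=t+JR$. Let $M$ be a multiple of $\ell$ with $M\ge t\Delta$, and put $W=\lceil2tRM\rceil$.

Connected 3-regular graphs of arbitrarily large girth exist [7]. Let $\Gamma$ be one with girth greater than $4W$. Let $S$ be its vertex set, where $n=|S|$ can be taken arbitrarily large. Write $d$ for unweighted distance in $\Gamma$, and define
$$|uv|=\max\bigl\{\min\{d(u,v),\Delta\},\ d(u,v)/t\bigr\}.$$

This is a maximum of two metrics, so it is a metric. The edges of $\Gamma$ have weight 1, and $d(u,v)\le t|uv|$. Thus $\Gamma$ is a $t$-spanner with $3n/2$ edges.

If $d(u,v)<\Delta$, then $|uv|=d(u,v)$. Otherwise, $|uv|\ge\Delta\ge t$. Consequently,
$$d(u,v)=|uv|\ \text{ whenever }|uv|\le JR,\qquad d(u,v)\le|uv|^2\ \text{ always}.\tag{4}$$

Let $G$ be any $f$-FD $s$-spanner for this metric with at most $\lambda fn$ edges. We will prove
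$$s\ge\frac t2\max\Bigl\{1,\frac{R}{2\ell}\Bigr\}.\tag{5}$$
By (3), this implies the theorem.

For each edge $e=uv$ of $G$, put $w(e)=|uv|$ and fix a shortest $u$–$v$ path $[e]$ in $\Gamma$. Call $e$

* *short* if $w(e)<R$;
* *medium* if $R\le w(e)\le JR$;
* *long* if $w(e)>JR$.

### 4.2 Choosing a path

A *$j$-path* is an undirected path of $\Gamma$ with $j$ edges. For $1\le j\le M$, the girth condition implies that there are exactly $3n2^{j-2}$ of them.

Choose a uniformly random $M$-path $P$, with a random orientation. Its subpath with $j$ edges at any fixed position is uniformly distributed among the $j$-paths. This holds because every oriented $j$-path has exactly $2^{M-j}$ extensions at that position.

Split the edges of $P$ into $M/\ell$ consecutive $\ell$-paths, called *blocks*. We mark edges of $P$ by two rules.

**Rule 1.** Call an $\ell$-path $\sigma$ *heavy* if some vertex is incident to more than $f/4$ medium edges $e$ with $\sigma\subseteq[e]$. Mark all edges of all heavy blocks of $P$.

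Consider the triples $(u,e,\sigma)$ in which $e$ is medium, $u$ is an endpoint of $e$, and $\sigma$ is an $\ell$-path in $[e]$. By (4), there are at most $2\lambda fn\cdot JR$ such triples. So there are at most $8\lambda nJR$ heavy paths. A given block is therefore heavy with probability at most
$$\frac{8\lambda nJR}{3n2^{\ell-2}}\le\frac{32}{150}<\frac14.$$
Rule 1 marks at most $M/4$ edges in expectation.

**Rule 2.** For each long edge $e$, put $j(e)=\lceil w(e)/R\rceil$, so that $j(e)>J$. Mark all edges of every $j(e)$-path contained in both $P$ and $[e]$.

Fix a long edge $e$ and write $j=j(e)$. If $j>M$, it causes no marks. Otherwise, (4) shows that $[e]$ has at most $(jR)^2$ edges, and hence contains at most $(jR)^2$ different $j$-paths. There are at most $M$ positions for a $j$-path on $P$. The expected number of edges marked because of $e$ is therefore at most
$$j\cdot M\cdot\frac{(jR)^2}{3n2^{j-2}}\le\frac{44MR^2}{n}\,2^{-j/2}\le\frac{44M}{200\lambda fn}.$$
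Here we used $j^3\le33\cdot2^{j/2}$, which holds for all $j\ge0$. Summing over the at most $\lambda fn$ long edges, Rule 2 also marks at most $M/4$ edges in expectation.

We can thus fix a path $P$ with at least $M/2$ unmarked edges. Let $p$ and $q$ be its endpoints.

Let $T$ be the subgraph of $\Gamma$ induced by the vertices $v$ with $d(p,v)\le W$. Since the girth exceeds $4W$, the graph $T$ is a tree, and every path in $T$ is the unique shortest path in $\Gamma$ between its endpoints. In particular, $P\subseteq T$ and $d(p,q)=M$, so $|pq|=M/t$.

### 4.3 The fault set

Let $F$ consist of

* all short edges of $G$, and
* all medium edges $e$ for which $[e]$ contains a non-heavy block of $P$.

**Lemma 7.** The set $F$ has maximum degree at most $f$.

*Proof.* By (4), a vertex is incident to at most $3(2^{R-1}-1)\le f/2$ short edges.

Both endpoints of a medium edge in $F$ are within $\Gamma$-distance $M+JR\le W$ of $p$, so they lie in $T$. Fix $u\in T$, and let $x$ be the vertex of $P$ closest to $u$ in $T$. Any path in $T$ that starts at $u$ and meets $P$ meets it in a subpath with endpoint $x$.

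On each of the two sides of $x$ along $P$, consider the non-heavy blocks lying entirely on that side. If there are any, select the one closest to $x$. For every medium edge $e\in F$ incident to $u$, the path $[e]$ contains one of the at most two selected blocks. Since these blocks are not heavy, there are at most $2\cdot f/4=f/2$ such edges. ∎

We have $|pq|\ge\Delta>JR$, so $pq\notin F$. Therefore
$$\delta_{K_S\setminus F}(p,q)=M/t.\tag{6}$$

### 4.4 Every surviving route is long

Put $\kappa=\min\{1,2\ell/R\}$, and note that $\kappa\ge1/R$. Let $Q$ be any $p$–$q$ path in $G\setminus F$, and let $w(Q)$ be its weight. We claim that
$$w(Q)\ge\frac{M}{2\kappa}.\tag{7}$$

This is immediate if $w(Q)>RM$, so assume $w(Q)\le RM$. The paths $[e]$ for $e\in Q$ concatenate to a $p$–$q$ walk in $\Gamma$ with at most $tRM\le W$ edges. This walk stays in the tree $T$, so it traverses every edge of $P$. Moreover, each $[e]$ intersects $P$ in a possibly empty subpath.

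Let $\nu(e)$ be the number of unmarked edges of $P$ on $[e]$. We show that $\nu(e)\le\kappa\,w(e)$ for every $e\in Q$. No edge of $Q$ is short, which leaves two cases.

*The edge $e$ is medium.* Since $e\notin F$, every block contained in $[e]$ is heavy, and hence fully marked. At most two other blocks share an edge with $[e]$. Thus $\nu(e)\le2\ell\le(2\ell/R)\,w(e)$. Also $\nu(e)\le w(e)$ by (4).

*The edge $e$ is long.* If $[e]\cap P$ has at least $j(e)$ edges, then Rule 2 marks all of them, so $\nu(e)=0$. Otherwise,
$$\nu(e)\le j(e)-1<w(e)/R\le\kappa\,w(e).$$

It follows that
$$M/2\le\sum_{e\in Q}\nu(e)\le\kappa\,w(Q),$$
which proves (7). Together with (6), this gives $s\ge t/(2\kappa)$, which is (5). ∎

## 5. Proof of Theorem 3

We use the following theorem of Althöfer, Das, Dobkin, Joseph and Soares [1]. Every positively weighted graph on $N$ vertices has a subgraph with $O(N^{1+1/k})$ edges that preserves all distances within a factor of $2k-1$.

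**Links.** First join every $x\in S$ to all points of $A_x\setminus\{x\}$. This uses at most $2fn$ edges.

To *link* distinct points $x,y$ with $r(x)\le r(y)$, join $y$ to all points of $A_x\setminus\{y\}$. This adds at most $2f+1$ edges, including $xy$. By Lemma 5, a linked pair satisfies
$$D(x,y)\le\omega(x,y):=|xy|+2\min\{r(x),r(y)\}.$$

**Centres.** Scan $S$ in nondecreasing order of $r$. Add $x$ to an initially empty set $C$ if $A_x$ is disjoint from $A_c$ for every $c$ already in $C$. Then $|C|\le n/(2f+1)$.

Every $x\in S$ has a centre $c(x)\in C$, possibly $x$ itself, such that $A_x\cap A_{c(x)}\ne\emptyset$ and $r(c(x))\le r(x)$. Hence $|x\,c(x)|\le2r(x)$.

Link $x$ to $c(x)$ whenever they differ. Also link the endpoints of every edge of a $(2k-1)$-spanner, given by [1], of the complete graph on $C$ with weights $\omega$. The total number of edges is
$$O\bigl(fn+f(n/f)^{1+1/k}\bigr)=O\bigl(fn+n(n/f)^{1/k}\bigr).$$

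**Stretch.** Let $pq\notin F$. If $pq\in E(G)$, there is nothing to prove. Otherwise $q\notin A_p$ and $p\notin A_q$, so $r(p),r(q)\le|pq|$.

It follows that $D(p,c(p))$ and $D(q,c(q))$ are each at most $4|pq|$. If the two centres differ, then $|c(p)c(q)|\le5|pq|$, and so $\omega(c(p),c(q))\le7|pq|$. Therefore
$$D(p,q)\le\bigl(8+7(2k-1)\bigr)|pq|=(14k+1)|pq|.\qquad∎$$

## 6. Proof of Theorem 4

Scale the metric so that the minimum distance is 1. Put $K=2f+1$ and $\gamma=4+8/\varepsilon$.

A set is *$a$-separated* if its points are pairwise at distance at least $a$. We use the standard packing bound: for $b\ge a$, a ball of radius $b$ contains at most $(2b/a)^{O(d)}$ points of an $a$-separated set.

**Construction.** Let $U_0=S$. For $i\ge1$, extract from $U_{i-1}$ a maximal $2^i$-separated subset, then a maximal $2^i$-separated subset of the remainder, and so on, $K$ times in all. Let $U_i$ be the union of these $K$ sets. Stop at the first index $h$ with $|U_h|\le K$. This happens at the latest when $2^h$ exceeds the diameter.

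A point of $U_{i-1}\setminus U_i$ is *dropped at level $i$*. By maximality, it has at least $K$ points of $U_i$ at distance less than $2^i$.

Join each point dropped at level $i$ to all other points of $U_{i-1}$ within distance $\gamma2^i$. Finally, add the complete graph on $U_h$.

**Size.** Each $U_{i-1}$ is a union of at most $K$ sets that are $2^{i-1}$-separated. So each dropped point adds at most $K\gamma^{O(d)}$ edges. A point is dropped at most once, and the final clique has at most $Kn$ edges. The total is $(2/\varepsilon)^{O(d)}fn$.

**Stretch.** Let $pq\notin F$. Place one token at $p$ and one at $q$. We move the tokens along edges of $G\setminus F$, maintaining that their positions $a,b$ are distinct and that $ab\notin F$. We stop as soon as $ab\in E(G)$.

Suppose $ab\notin E(G)$. Then $a$ and $b$ are not both in $U_h$. Let $i$ be the lowest level at which one of them, say $a$, is dropped. Since $b\in U_{i-1}$, we have
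$$|ab|>\gamma2^i.\tag{8}$$

There are at least $2f+1$ points $z\in U_i$ with $|az|<2^i$. All of them are neighbours of $a$ in $G$, and none equals $b$, by (8). At most $f$ of them have $az\in F$, and at most $f$ have $zb\in F$. Move the token from $a$ to one of the remaining points, and call this a move of level $i$.

The levels of successive moves never decrease, and each token moves at most once per level. So the process stops. If there was no move, then $D(p,q)=|pq|$.

Otherwise, let $i$ be the level of the last move, and let $L$ be the total length of all moves. Then
$$L\le2\sum_{j=1}^i2^j<4\cdot2^i.$$
Applying (8) just before the last move gives $\gamma2^i<|pq|+L$. Hence $2^i<|pq|/(\gamma-4)$.

The final edge between the tokens lies in $G\setminus F$ and has weight at most $|pq|+L$. Therefore
$$D(p,q)\le|pq|+2L\le\Bigl(1+\frac8{\gamma-4}\Bigr)|pq|=(1+\varepsilon)|pq|.\qquad∎$$

## References

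1. I. Althöfer, G. Das, D. Dobkin, D. Joseph and J. Soares. On sparse spanners of weighted graphs. *Discrete & Computational Geometry* 9 (1993), 81–100.
2. B. Awerbuch. Complexity of network synchronization. *Journal of the ACM* 32 (1985), 804–823.
3. A. Biniaz, J.-L. De Carufel, A. Maheshwari and M. Smid. Metric and geometric spanners that are resilient to degree-bounded edge faults. arXiv:2405.18134, 2024.
4. G. Bodwin, B. Haeupler and M. Parter. Fault-tolerant spanners against bounded-degree edge failures: linearly more faults, almost for free. *SODA* 2024. arXiv:2309.06696.
5. G. Bodwin and A. Lopez. Unconditional lower bounds for degree fault tolerant spanners. *ESA* 2026. arXiv:2607.07576.
6. T.-H. H. Chan, M. Li and L. Ning. Sparse fault-tolerant spanners for doubling metrics with bounded hop-diameter or degree. *ICALP* 2012, 182–193.
7. P. Erdős and H. Sachs. Reguläre Graphen gegebener Taillenweite mit minimaler Knotenzahl. *Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg, Math.-Natur. Reihe* 12 (1963), 251–257.
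8. O. Neiman and I. Shabat. A unified framework for hopsets. *ESA* 2022.
9. D. Peleg and A. A. Schäffer. Graph spanners. *Journal of Graph Theory* 13 (1989), 99–116.
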